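\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\bP{\mathbb P}
\def\bE{\mathbb E}
\def\ft{\mathfrak t}

\begin{document}
\title{\bf Number of topplings in a high-dimensional sandpile avalanche}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add one grain to the stationary Abelian sandpile on $\Z^d$, and count the topplings at a site or in a ball. When $d\ge 6$, the origin topples at least $n$ times with probability $\exp(-\Theta(n^{(d+1)/2}))$. The same holds in dimension five up to logarithms in the exponent, and in dimension four we obtain a stretched exponential upper bound. This answers in high dimension a question of Angel, Hutchcroft and J\'arai, and the answer differs from that for critical branching random walk. The main tool is a nearly Gaussian concentration inequality for the heights of the sandpile.

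MSC 2020 \emph{subject classifications.} Primary 60K35; 60F10.
\end{abstract}

\section{Introduction}\label{sec-intro}

Above dimension four, an avalanche of the Abelian sandpile resembles a critical branching random walk (BRW). Its mean number of topplings at a site is given by the Green's function \cite{Dhar}. By the work of Bhupatiraju, Hanson and J\'arai \cite{BHJ} and of Hutchcroft \cite{Hut}, its radius and its size have tails of order $n^{-2}$ and $n^{-1/2}$, as for a BRW.

For a BRW one also knows the tail of the local times. Angel, Hutchcroft and J\'arai \cite{AHJ} proved that the origin is visited at least $n$ times with probability $\exp(-\Theta(n))$ if $d\ge5$, and $\exp(-\Theta(\sqrt n))$ if $d=4$. Asselah and Schapira \cite{AS} explained these rates by a decomposition into waves, and extended them to balls. For $d\ge 5$ and $t\ge r^4$, they showed that a time $t$ is spent in a ball of radius $r$ with probability
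\begin{equation}\label{BRW}
\Theta(r^{-2})\exp\big(-\Theta(t/r^4)\big).
\end{equation}
Finer results in dimension four are found in \cite{BeHJ}.

A stated motivation of \cite{AHJ} was to understand the same questions for the sandpile, and its authors point out that they are open even in high dimension. An avalanche also splits into waves \cite{IKP}, one for each toppling of the origin. Each wave is described by a uniform spanning forest, but no convenient description of their joint law is known \cite{BHJ}. The published bounds we know of are polynomial. For instance, comparing the number of waves with the radius \cite[Lemma 2.3]{BHJ} gives a tail $O(n^{-2})$ when $d\ge5$. For recent work on avalanches in dimensions four, three and two, see respectively \cite{HS}, \cite{LLS} and \cite{BR}.

Here we find the tail of the number of topplings in high dimension. It is much lighter than the analogy with BRW suggests, and its exponent depends on the dimension.

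Let us define the model. A stable configuration on a finite set $V\subset\Z^d$ is a map $\eta:V\to\{0,\dots,2d-1\}$. A site with at least $2d$ grains topples by sending one grain to each neighbor, and grains which leave $V$ are lost. We add a grain at the origin and topple until the configuration is stable. The number $u_V(x)$ of topplings at $x$ does not depend on their order, and we set $u_V=0$ outside $V$. Let $\nu_V$ be the uniform measure on recurrent configurations, which is the stationary law of the sandpile (see Section~\ref{sec-notation}). With $\Lambda_L:=[-L,L]^d\cap\Z^d$, the measures $\nu_{\Lambda_L}$ have a weak limit $\bP$ \cite{AJ}. Under $\bP$, the number of topplings at $x$ is the increasing limit
$$u(x):=\lim_{L\to\infty}u_{\Lambda_L}(x).$$
The letters $c$ and $C$ denote positive constants depending only on $d$, and $\Theta(f)$ is a quantity lying between $cf$ and $Cf$. Our main result is the following.

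\begin{theorem}\label{theo.main}
If $d\ge 6$, then uniformly in $n\ge1$,
\begin{equation}\label{main}
\bP(u(0)\ge n)=\exp\Big(-\Theta\big(n^{\frac{d+1}2}\big)\Big).
\end{equation}
In dimensions five and four, one has for all $n\ge 2$,
$$
\exp\big(-Cn^{\frac{d+1}2}\big)\le \bP(u(0)\ge n)\le
\begin{cases}
\exp\big(-c\,n^3/\log^3 n\big)&\text{if }d=5,\\
\exp\big(-c\,n^{1/11}\big)&\text{if }d=4.
\end{cases}
$$
\end{theorem}

We also treat an arbitrary site, as \cite{AHJ} does for a BRW, and a ball, as in \cite{AS}. Let $\|\cdot\|$ be the Euclidean norm, $B_r:=\{x\in\Z^d:\|x\|<r\}$, and $u(B_r):=\sum_{x\in B_r}u(x)$.

\begin{theorem}\label{theo.site}
Assume $d\ge6$. There exists $n_0=n_0(d)$ such that, uniformly in $n\ge n_0$ and $x\in\Z^d$,
$$\bP(u(x)\ge n)=\exp\Big(-\Theta\big(n^{\frac{d-1}2}(n+\|x\|)\big)\Big).$$
\end{theorem}

\begin{theorem}\label{theo.ball}
Let $r\ge1$. If $d\ge5$ and $1\le t\le r^{d+2}$, then
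\begin{equation}\label{ball1}
\bP(u(B_r)>t)\le C\exp\Big(-\frac{c\,t^2}{r^{d+4}\log^2(er^{d+2}/t)}\Big).
\end{equation}
If $d\ge 6$ and $t\ge r^{d+2}$, then
\begin{equation}\label{ball2}
\bP(u(B_r)>t)=\exp\Big(-\Theta\big((t/r^d)^{\frac{d+1}2}\big)\Big).
\end{equation}
\end{theorem}

In particular, \eqref{BRW} fails for avalanches as soon as $t$ is much larger than $r^d\log^2r$.

\begin{remark}\emph{We do not identify the logarithmic correction in dimension five, nor the exponent in dimension four, and we have no lower bound matching \eqref{ball1}. Some restriction on $n$ is needed in Theorem~\ref{theo.site}, since $\bP(u(x)\ge1)$ is of order $\|x\|^{2-d}$ \cite{JRS}.}
\end{remark}

\paragraph{Heuristics.}
When $d\ge5$, a BRW produces one wave after another at a constant cost per wave. An avalanche is more constrained, for two deterministic reasons. First, the Laplacian of $u$ is bounded, so around a site which topples $n$ times, $u$ is of order $n$ on average over a ball of radius $\sqrt n$. Second, $u$ takes integer values, and this forces the set $\{u\ge n/2\}$ to reach distance $n/2$. The avalanche therefore contains a {\bf tube} of length $n$ and width $\sqrt n$ on which $u$ is of order $n$. The volume of this tube is $n^{(d+1)/2}$.

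Now, $u$ is the potential of the difference between the initial and final configurations, and both are stationary. One of them must therefore have an atypical mass around the tube. For independent heights, the cost would be $n^2$ times the $(d-4)$-dimensional Riesz capacity of the tube, which is comparable to its branching capacity \cite{ASS}. This cost is of the order of the volume if $d\ge6$, and is smaller by a logarithm if $d=5$. Conversely, we show that filling one such tube along each axis forces $n$ topplings.

The heights are not independent, and most of our work consists in showing that they concentrate almost as if they were. Call $m$ superharmonic if at each site of $\Z^d$ it is at least its average over the neighbors, and let
$$\Phi(t):=t^2\log^2(e/t)\quad\text{for }0<t\le1,\qquad \Phi(t):=t\quad\text{for }t\ge1.$$

\begin{theorem}\label{theo.conc}
Assume $d\ge5$. For any finite $V\subset\Z^d$, any positive superharmonic $m$, and any $g:V\to\mathbb R$ with $|g|\le m$,
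$$\nu_V\Big[\exp\Big(\sum_{x\in V}g(x)\big(\eta(x)-\nu_V[\eta(x)]\big)\Big)\Big]\le\exp\Big(C\sum_{x\in V}\Phi(m(x))\Big).$$
\end{theorem}

The proof reveals a uniform spanning tree branch by branch, with Wilson's algorithm. For a depth-first version of the burning bijection, the heights outside the revealed part remain exactly stationary, and this bounds the increments of the resulting martingale. The long branches are controlled through their self-avoidance. The joint law of the waves is never used.

Section~\ref{sec-notation} gathers notation and classical facts. Section~\ref{sec-prelim} contains the deterministic constraints on $u$, and the properties of the depth-first bijection. Theorem~\ref{theo.conc} is proved in Section~\ref{sec-conc}. The upper bounds of Theorems~\ref{theo.main}--\ref{theo.ball} are derived in Section~\ref{sec-UB}, and the lower bounds in Section~\ref{sec-LB}.

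\section{Notation and basic tools}\label{sec-notation}

Throughout, $d\ge4$. We write $x\sim y$ for neighbors, $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, $\langle f,g\rangle=\sum_xf(x)g(x)$, and $f(A)=\sum_{x\in A}f(x)$. Under $\mathbf P_x$, $(S_j)$ is a simple random walk (SRW) started from $x$, and $\tau_A$ is its exit time from $A$. Standard estimates on SRW can be found in \cite{LL}.

\paragraph{Green's functions.}
For $A$ finite and a function $m\ge0$, let $G_A^m$ be the inverse of $m-\Delta$ on functions vanishing outside $A$. Thus $G_A^m(x,y)$ is the sum of $\prod_{i=0}^k(2d+m(\omega_i))^{-1}$ over the paths $(\omega_0,\dots,\omega_k)$ from $x$ to $y$ in $A$. Set $G_A=G_A^0$, and let $G$ be its limit as $A\uparrow\Z^d$. Then $G(x,y)=\Theta((1+\|x-y\|)^{2-d})$, and $\frac1{2d}\le G_A(x,x)\le G(0,0)<1$ for $x\in A$. The function
$$s_A^m:=G_A^mm$$
is the probability that a SRW, killed at each visit to any site $y$ with probability $m(y)/(2d+m(y))$, dies before leaving $A$. It is nondecreasing in $A$. Cutting paths at their last visit to $x\in A$ gives, for any $f$,
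\begin{equation}\label{last}
G_A^mf(x)=G_A^m(x,x)\Big(f(x)+\sum_{y\sim x}G^m_{A\setminus x}f(y)\Big).
\end{equation}
Similarly $G_A^m(y,z)-G^m_{A\setminus x}(y,z)=G_A^m(y,x)G_A^m(x,z)/G_A^m(x,x)$, whence
\begin{equation}\label{schur}
\langle m,s^m_A\rangle-\langle m,s^m_{A\setminus x}\rangle\ge s^m_A(x)^2.
\end{equation}

We call $\beta\ge1$ \emph{admissible} for $V$ if for all $x\in V$ and all positive superharmonic $m$,
\begin{equation}\label{beta}
2d\sum_{y\in V}G(x,y)^2m(y)\le\beta\, m(x).
\end{equation}
If $d\ge5$, some constant is admissible for all $V$. If $d=4$ and $V\subset\Lambda_R$ with $R\ge2$, then $C\log R$ is admissible. Indeed, by the Riesz decomposition it suffices to consider $m=1$, which is immediate, and $m=G(\cdot,z)$. In the latter case, the sites with $\|y-z\|\ge\|x-z\|/2$ contribute at most $CG(x,z)\sum_{y\in V}G(x,y)^2$. The other sites contribute at most $CG(x,z)^2(1+\|x-z\|)^2\le CG(x,z)$.

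We have $G_A^m(y,x)/G_A^m(x,x)\le \mathbf P_y(S\text{ hits }x)\le 2d\,G(x,y)$. The resolvent identity and \eqref{beta} thus give, for $x\in A\subset V$ and $m$ positive superharmonic,
\begin{equation}\label{ratio}
\frac{G_A(x,x)}{G_A^m(x,x)}=1+\sum_{y}G_A(x,y)m(y)\frac{G_A^m(y,x)}{G_A^m(x,x)}\le1+\beta\, m(x).
\end{equation}

\paragraph{Spanning trees.}
Let $V^*$ be the graph obtained by merging $\Z^d\setminus V$ into a root $\partial$ and deleting loops, and let $T$ be a uniform spanning tree of $V^*$. A \emph{subtree} $\ft$ of $V^*$ always contains $\partial$, and $V\setminus\ft$ denotes the set of sites it misses. Given $T\supset\ft$, the remaining edges form a uniform spanning tree of $A^*$, where $A=V\setminus\ft$. By \cite{Wil}, the branch from $x\in A$ to $\ft$ is the loop-erasure of a SRW stopped at $\tau_A$. We keep only its sites in $A$, and call it a \emph{loop-erased walk from $x$ in $A$}. It equals a given self-avoiding path $\gamma=(x_0=x,\dots,x_k)$ in $A$ with probability
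\begin{equation}\label{lerw}
\kappa_A(x_k)\prod_{j=0}^kG_{A_j}(x_j,x_j),\qquad A_j:=A\setminus\{x_0,\dots,x_{j-1}\},
\end{equation}
where $\kappa_A(y)$ is the number of neighbors of $y$ outside $A$; see \cite[Chapter 9]{LL}.

\paragraph{Sandpiles.}
We use the following facts from \cite{Dhar,MD}; see also \cite{Jar}. A stable $\eta$ is recurrent if and only if each nonempty $F\subset V$ contains a site $y$ with at most $\eta(y)$ neighbors in $F$. There are as many recurrent configurations as spanning trees of $V^*$. If $0\in V$ and $\eta$ has law $\nu_V$, then so has the final configuration $\eta'=\eta+\delta_0+\Delta u_V$ on $V$. Note that
\begin{equation}\label{potential}
u_V=G_V(\delta_0+\eta-\eta').
\end{equation}
Finally, $u_V$ is nondecreasing in $V$ and depends only on the heights in $V$. Hence
\begin{equation}\label{finite}
\bP(u(x)\ge n)\le\sup_V\nu_V(u_V(x)\ge n),
\end{equation}
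and likewise for $u(B_r)$. Taking expectations in \eqref{potential} then gives $\bP(u(0)\ge1)\le G(0,0)<1$. It is therefore enough to prove the upper bounds of Theorem~\ref{theo.main} for large $n$.

\section{Preliminary results}\label{sec-prelim}

\subsection{Deterministic constraints}

The first two points below are comparison arguments in the spirit of the least action principle \cite{FLP}. The second one refines \cite[Lemma 2.3]{BHJ}.

\begin{lemma}\label{lem.shape}
For any stable configuration on $V\ni0$, the following hold.
\begin{enumerate}
\item For $k\ge1$, the set $\{u_V\ge k\}$ is empty, or is connected and contains the origin.
\item For each integer $r\ge1$, some $x$ with $\|x\|_\infty=r$ satisfies $u_V(x)\ge u_V(0)-r$.
\item For all $y$ and $j$, one has $\mathbf E_y[u_V(S_j)]\ge u_V(y)-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose a component of $\{u_V\ge k\}$ misses the origin, and let $y$ be its first site to topple for the $k$-th time. Just before that, $y$ has toppled $k-1$ times and each neighbor at most $k-1$ times. So $y$ carries at most $\eta(y)<2d$ grains, a contradiction.

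For the second point, let $N=\max_{\|x\|_\infty=r}u_V(x)$ and $w(x)=N+r-\|x\|_\infty$. By concavity, $\Delta w\le-\delta_0$. Suppose $y$ is the first site of $\Lambda_{r-1}$ to topple more than $w(y)$ times. Just before doing so it carries at most $\eta(y)+\delta_0(y)+\Delta w(y)<2d$ grains, which is impossible. Thus $u_V(0)\le w(0)=N+r$.

The last point holds because $\Delta u_V\ge-2d$ everywhere.
\end{proof}

\subsection{Depth-first burning}

We use a depth-first form of the burning bijection of \cite{MD}. Such bijections appear in \cite{CP,PYY}, and we include the short proof.

For each vertex of $V^*$, fix a total order on the oriented edges leaving it. Paths from $\partial$, viewed as words of oriented edges, are then ordered lexicographically, a word being smaller than its extensions. Given a spanning tree $T$, let $W(y)$ be the path in $T$ from $\partial$ to $y$. For an oriented edge $e$ from $x\in V^*$ to $y\in V$, let $W(e)$ be $W(x)$ followed by $e$. Define
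$$\eta_T(y):=\#\{e\text{ pointing to }y:\ W(e)>W(y)\}.$$
Among the $2d$ edges pointing to $y$, exactly one satisfies $W(e)=W(y)$, and we call it a tree edge. In particular $\eta_T$ is stable.

\begin{lemma}\label{lem.bij}
The map $T\mapsto\eta_T$ is a bijection onto the recurrent configurations.
\end{lemma}

\begin{proof}
Given a nonempty $F\subset V$, let $y\in F$ minimize $W(y)$. An edge $e$ from $x\in F$ to $y$ satisfies $W(e)>W(x)>W(y)$. Thus $\eta_T$ is recurrent.

By counting, it remains to recover $T$ from $\eta_T$. List the oriented edges by increasing $W(e)$. Suppose we know the first $i$ of them, and which of those are tree edges. Say that a vertex is discovered if it is $\partial$ or the head of one of these tree edges; its word is then known. The next edge has a discovered tail, so it is the unlisted edge with a discovered tail and the smallest word. If $y$ is its head, it is a tree edge if and only if exactly $2d-1-\eta_T(y)$ earlier edges point to $y$.
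\end{proof}

The next lemma is our reason for choosing this bijection. For other uses of the freedom in the burning order, see \cite{GJ}.

\begin{lemma}\label{lem.markov}
Let $\ft$ be a subtree and $A=V\setminus\ft$. Given $T\supset\ft$, the restriction of $\eta_T$ to $A$ has law $\nu_A$.
\end{lemma}

\begin{proof}
The edges leaving the root of $A^*$ are the edges $\bar e$ from $\ft$ to $A$. Their words $W(\bar e)$ are determined by $\ft$, and none is a prefix of another. Order these edges according to their words. For any $e$ with head in $A$, the word $W(e)$ consists of one such $W(\bar e)$ followed by edges within $A$. Hence these words are ordered in the same way as the words built in $A^*$ from the tree $T\setminus\ft$. So $\eta_T$ agrees on $A$ with the configuration associated with $T\setminus \ft$, and Lemma~\ref{lem.bij} applies in $A^*$.
\end{proof}

We also need a known formula for the mean height, see \cite{LP}. Writing $\gamma_x^A$ for a loop-erased walk from $x$ in $A$ (empty if $x\notin A$), one has for $y\in A$,
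\begin{equation}\label{mean}
2\,\nu_A[\eta(y)]=2d-1+\sum_{x\sim y}\mathbf P(y\in\gamma_x^A).
\end{equation}
To see this, fix the tree and reverse all the local orders. An edge pointing to $y$ from a descendant of $y$ is counted in both heights, and the tree edge in neither. For any other edge $e$ pointing to $y$, neither of $W(e)$, $W(y)$ is a prefix of the other, so $e$ is counted exactly once. Both configurations have law $\nu_A$, and \eqref{mean} follows.

\subsection{The effect of revealing a branch}

\begin{lemma}\label{lem.incr}
Let $\beta$ be admissible for $V$, let $m$ be positive superharmonic, and let $\ft\subset\ft'$ be subtrees. With $A=V\setminus\ft$ and $A'=V\setminus\ft'$,
$$\sum_{y\in V}m(y)\,\Big|\bE[\eta_T(y)\mid T\supset\ft']-\bE[\eta_T(y)\mid T\supset\ft]\Big|\le C\beta^2\,m(A\setminus A').$$
\end{lemma}

\begin{proof}
Set $\Gamma=A\setminus A'$. The sites $y\in\Gamma$ contribute at most $2d\,m(\Gamma)$.

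For $y\in A'$, we use Lemma~\ref{lem.markov} and \eqref{mean}. Given $x\sim y$, build $\gamma_x^A$ and $\gamma_x^{A'}$ from the same SRW. If only the first one contains $y$, the walk visits some $z\in\Gamma$ and then $y$. If only the second one does, then $y$ is erased after time $\tau_{A'}$, so the walk visits $w,y,z,w$ in this order, for some $w\in A$ and $z\in\Gamma$. Since $G(x,\cdot)\le CG(y,\cdot)$, these events have probability at most
$$C\sum_{z\in\Gamma}\Big(G(y,z)^2+G(y,z)\sum_{w\in V}G(y,w)^2G(w,z)\Big)\le C\beta\sum_{z\in\Gamma}G(y,z)^2,$$
by \eqref{beta} applied to $G(\cdot,z)$. A second use of \eqref{beta} bounds the contribution of $A'$ by $C\beta^2m(\Gamma)$.

Now let $y\in V\setminus A$, and let $e$ be an edge from $x$ to $y$. If $x\notin A$, then $W(e)$ and $W(y)$ are determined by $\ft$. If $x\in A$, let $\bar e$ be the edge through which $W(x)$ enters $A$. As $W(\bar e)$ is a prefix of $W(e)$ and not of $W(y)$, we have $W(e)>W(y)$ if and only if $W(\bar e)>W(y)$. This depends only on $\ft$ and $\bar e$. Generate the branch of $x$ under both conditionings from the same SRW. The two edges $\bar e$ agree unless $\tau_{A'}<\tau_A$, which has probability at most $2d\sum_{z\in\Gamma}G_A(x,z)$. The contribution of $V\setminus A$ is thus at most
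$$2d\sum_{z\in\Gamma}\sum_{y\notin A}m(y)\sum_{x\sim y}G_A(z,x)=2d\sum_{z\in\Gamma}\mathbf E_z[m(S_{\tau_A})]\le2d\,m(\Gamma),$$
because $m$ is superharmonic.
\end{proof}

\section{Proof of Theorem~\ref{theo.conc}}\label{sec-conc}

We keep track of $\beta$, in order to cover dimension four as well.

\begin{proposition}\label{prop.conc}
There exists $c_0>0$, depending only on $d$, such that the following holds. If $\beta$ is admissible for $V$, $m$ is positive superharmonic, and $|g|\le c_0\beta^{-5}m$, then
$$\nu_V\big[\exp\langle g,\eta-\nu_V[\eta]\rangle\big]\le\exp\Big(C\beta^3\sum_{x\in V}\Phi(m(x))\Big).$$
\end{proposition}

Note that $\Phi$ is nondecreasing, and that $\Phi(\lambda t)\le\lambda^2\Phi(t)$ for $\lambda\ge1$. Theorem~\ref{theo.conc} thus follows by applying the proposition to a constant multiple of $m$.

Fix $V$ and $\beta$, and set $a=1/(8d)$ and $b=32d^2\beta^3$. In the three lemmas below, $m$ is any positive superharmonic function. For a sequence $\gamma=(x_0,\dots,x_k)$ of distinct sites of $A\subset V$, and $A_j$ as in \eqref{lerw}, define
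$$Q_A^m(\gamma):=b\sum_{j=0}^km(x_j)\,s^m_{A_j}(x_j)^2,\qquad R_A(\gamma):=\sum_{i\ge0}4^{-i}\,Q_A^{2^im}(\gamma).$$
The quantity $R_A(\gamma)$ will compensate the martingale increment caused by a branch $\gamma$. Its sum over all branches obeys a deterministic bound.

\begin{lemma}\label{lem.budget}
If $\gamma$ is any enumeration of $V$, then $R_V(\gamma)\le C\beta^3\sum_{x\in V}\Phi(m(x))$.
\end{lemma}

\begin{proof}
Write $s_j=s^m_{V_j}(x_j)$. Fix $t>0$ and let $F=\{x\in V:m(x)>t\}$. Remove from $V$ the sites of $F$ only, in the order given by $\gamma$, and sum \eqref{schur} along the way. Since $s^m_A$ is nondecreasing in $A$,
$$\sum_{j:\,x_j\in F}s_j^2\le\langle m,s^m_V-s^m_{V\setminus F}\rangle\le\sum_{y\in V}m(y)\,\mathbf P_y(S\text{ hits }F)\le\sum_{y\in V}m(y)\min\Big(1,\frac{m(y)}t\Big),$$
where the last step is optional stopping. Integrating over $t\in(0,1)$ gives
$$\sum_j\min(m(x_j),1)\,s_j^2\le\sum_{y\in V}\chi(m(y)),$$
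where $\chi(t)=t^2\log(e/t)$ for $t\le1$ and $\chi(t)=t$ for $t\ge1$. For the sites with $m(x_j)>1$ we simply use $m(x_j)s_j^2\le\chi(m(x_j))$. Hence $Q_V^m(\gamma)\le2b\sum_{y\in V}\chi(m(y))$. Apply this to each $2^im$, and note that $\sum_{i\ge0}4^{-i}\chi(2^it)\le C\Phi(t)$.
\end{proof}

The next lemma is where self-avoidance is used.

\begin{lemma}\label{lem.exp}
If $\gamma$ is a loop-erased walk from $x$ in $A\subset V$, then
$$\mathbf E\big[\exp\big(a\,m(\gamma)-Q_A^m(\gamma)\big)\big]\le2.$$
\end{lemma}

\begin{proof}
For $B\subset A$, let $h_B=G_B\kappa_A$. This is the probability of leaving $B$ by a step to $\Z^d\setminus A$, so $h_B\le1$. For $x\in B$, let
$$Z_B(x):=\sum_\gamma\kappa_A(x_k)\prod_{j=0}^kG_{B_j}(x_j,x_j)\cdot\exp\big(a\,m(\gamma)-Q_B^m(\gamma)\big),$$
the sum being over self-avoiding paths $\gamma=(x_0=x,\dots,x_k)$ in $B$. Set $Z_B=0$ outside $B$. We prove by induction on $|B|$ that $Z_B\le h_B+s_B^m$. By \eqref{lerw}, the case $B=A$ gives the lemma.

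Fix $x\in B$, and write $h=h_B(x)$, $s=s^m_B(x)$ and $\mu=m(x)$. Separating the first site, and then using the induction hypothesis, \eqref{last} and \eqref{ratio}, we get
\begin{align*}
e^{-\mu(a-bs^2)}Z_B(x)&=G_B(x,x)\Big(\kappa_A(x)+\sum_{y\sim x}Z_{B\setminus x}(y)\Big)\\
&\le h+\frac{G_B(x,x)}{G_B^m(x,x)}\,s-G_B(x,x)\,\mu\ \le\ h+s+\mu\Big(\beta s-\frac1{2d}\Big).
\end{align*}
If $s\le1/(4d\beta)$, then since $h+s\le2$, the right-hand side is at most $h+s-2a\mu\le(h+s)e^{-a\mu}$. If $s>1/(4d\beta)$, it is at most $(h+s)e^{\beta\mu}$, while $bs^2\ge2\beta\ge a+\beta$. In both cases $Z_B(x)\le h+s$.
\end{proof}

We shall start each branch from a site where the walk is expected to collect the largest weight. Set $p=1/(64d^2\beta^2)$ and $K=C_1\beta^2$, with $C_1$ a large constant.

\begin{lemma}\label{lem.greedy}
Let $x$ maximize $G_Am$, let $\theta=G_Am(x)$, and let $\gamma$ be a loop-erased walk from $x$ in $A$. Then $\mathbf E[m(\gamma)^j]\le j!\,(2d\theta)^j$ for all $j\ge1$. Moreover, if $\theta\ge K$, then $\mathbf P(Q_A^m(\gamma)\ge1)\ge p$.
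\end{lemma}

\begin{proof}
We have $m(\gamma)\le\sum_{i<\tau_A}m(S_i)$, and this sum has mean at most $2d\theta$ from any starting point. Expanding its $j$-th power and using the Markov property gives the first claim.

Let $\lambda>0$. Iterating \eqref{last}, and then using \eqref{lerw} and \eqref{ratio},
$$1-s_A^{\lambda m}(x)=G_A^{\lambda m}\kappa_A(x)=\mathbf E\Big[\prod_j\frac{G^{\lambda m}_{A_j}(x_j,x_j)}{G_{A_j}(x_j,x_j)}\Big]\ge\mathbf E\big[e^{-\beta\lambda m(\gamma)}\big]\ge1-\beta\lambda\,\mathbf E[m(\gamma)].$$
As $\lambda\to0$, one has $s_A^{\lambda m}(x)/\lambda\to\theta$, so $\mathbf E[m(\gamma)]\ge\theta/\beta$. The Paley--Zygmund inequality then yields $\mathbf P(m(\gamma)\ge\theta/(2\beta))\ge2p$. On the other hand, by Lemma~\ref{lem.exp},
$$\mathbf P\big(m(\gamma)\ge\theta/(2\beta),\ Q_A^m(\gamma)<1\big)\le2e^{1-a\theta/(2\beta)},$$
which is at most $p$ when $\theta\ge K$, provided $C_1$ is large enough.
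\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.conc}]
Realize $\eta$ as $\eta_T$. Let $\ft_0=\{\partial\}$. Given $\ft_l$ with $A=V\setminus\ft_l$ nonempty, choose by a fixed rule a maximizer $x$ of $G_Am$. Let $\gamma$ be the branch of $T$ from $x$ to $\ft_l$, and obtain $\ft_{l+1}$ by adding it. Conditioning on the history up to step $l$ amounts to conditioning on $T\supset\ft_l$. Thus $M_l:=\bE[\langle g,\eta_T\rangle\mid\ft_l]$ is a martingale. By Lemma~\ref{lem.incr}, its increment $D=M_{l+1}-M_l$ satisfies
$$|D|\le\delta\, m(\gamma),\qquad\text{with }\delta=Cc_0\beta^{-3}.$$
We fix $c_0$ so small that $\delta\le ap/4$ and $128d^2\delta^2K^2\le p$. We claim that, conditionally on $\ft_l$,
\begin{equation}\label{step}
\bE\big[e^{D-R_A(\gamma)}\big]\le1.
\end{equation}

Let $\theta=G_Am(x)$, and suppose first that $\theta\ge K$. Write $Q=Q_A^m(\gamma)$. Lemma~\ref{lem.greedy} gives $\bE[e^{-Q}]\le e^{-p/2}$. With $\alpha=\delta/a\le p/4$, H\"older's inequality and Lemma~\ref{lem.exp} give
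$$\bE\big[e^{D-Q}\big]\le\bE\big[e^{am(\gamma)-Q}\big]^\alpha\,\bE\big[e^{-Q}\big]^{1-\alpha}\le2^\alpha e^{-p(1-\alpha)/2}\le1.$$

Suppose now that $\theta<K$. Choose $i\ge1$ with $K\le2^i\theta<2K$, and write $Q=Q_A^{2^im}(\gamma)$. Since $D$ is centered and $4d\delta\theta\le1/2$, the moment bounds of Lemma~\ref{lem.greedy} give
$$\bE\big[e^{2D}\big]\le1+\sum_{j\ge2}(4d\delta\theta)^j\le1+32d^2\delta^2\theta^2\le1+p\,4^{-i}.$$
The same lemma, applied to $2^im$, gives $\bE[\exp(-2\cdot4^{-i}Q)]\le1-p\,4^{-i}$. By Cauchy--Schwarz, $\bE[\exp(D-4^{-i}Q)]\le1$. This proves \eqref{step} in both cases.

The procedure ends within $|V|$ steps, and the increments $D$ add up to $\langle g,\eta-\nu_V[\eta]\rangle$. The branches, listed one after another, enumerate $V$, and the terms $R_A(\gamma)$ add up to the value of $R_V$ on this enumeration. The proposition follows from \eqref{step}, by successive conditioning, and Lemma~\ref{lem.budget}.
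\end{proof}

\section{Proof of Theorems~\ref{theo.main}--\ref{theo.ball}: upper bounds}\label{sec-UB}

\subsection{Exponential moments of the number of topplings}

Let $f\ge0$ be nonzero and finitely supported. By \eqref{potential},
$$\langle f,u_V\rangle=G_Vf(0)+\langle G_Vf,\eta-\nu_V[\eta]\rangle-\langle G_Vf,\eta'-\nu_V[\eta]\rangle.$$
Both $\eta$ and $\eta'$ have law $\nu_V$, and $Gf$ is a superharmonic majorant of $G_Vf$. Cauchy--Schwarz and Proposition~\ref{prop.conc} therefore give
\begin{equation}\label{laplace}
\log\nu_V\big[\exp\big(c\beta^{-5}\langle f,u_V\rangle\big)\big]\le Gf(0)+C\beta^3\sum_{x\in V}\Phi(Gf(x)).
\end{equation}
Until Section~\ref{sec-d4} we assume $d\ge5$, so that $\beta$ is a constant. Our bounds are then uniform in $V$, and pass to $\bP$ by \eqref{finite}.

\begin{proof}[Proof of \eqref{ball1}]
Take $f=\lambda r^{-2}\mathbf 1_{B_r}$ with $\lambda\le1$, so that $Gf(x)\le C\lambda(1+\|x\|/r)^{2-d}$. Since $\Phi(ss')\le\Phi(s)\Phi(s')$ for $s,s'\le1$, and $2d-4>d$, we get $\sum_x\Phi(Gf(x))\le C\Phi(\lambda)r^d$. With $\varepsilon=t/r^{d+2}\le1$, \eqref{laplace} yields
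$$\nu_V(u_V(B_r)>t)\le C\exp\big(-c\lambda\varepsilon r^d+C\lambda^2\log^2(e/\lambda)\,r^d\big).$$
Choose for $\lambda$ a small constant times $\varepsilon/\log^2(e/\varepsilon)$.
\end{proof}

Let $n\ge4$ and $\ell=\sqrt n$. For a finite nonempty set $X$, define
$$\psi_X(x):=\sum_{y\in X}\Big(1+\frac{\|x-y\|_\infty}\ell\Big)^{2-d}.$$

\begin{lemma}\label{lem.set}
For any $\lambda>0$,
$$\log\nu_V\big(u_V\ge n/2\text{ on }X\big)\le-c\lambda\ell^d|X|+\lambda\psi_X(0)+C\sum_{x\in\Z^d}\Phi(\lambda\psi_X(x)).$$
\end{lemma}

\begin{proof}
Let $j=\lfloor n/4\rfloor$ and $f=c_1\lambda\ell^{d-2}\sum_{y\in X}\mathbf P_y(S_j=\cdot)$. One has
$$\mathbf E_y[G(S_j,x)]=\frac1{2d}\sum_{i\ge j}\mathbf P_y(S_i=x)\le\min\big(C\ell^{2-d},G(x,y)\big).$$
Hence $Gf\le\lambda\psi_X$ if the constant $c_1$ is small. On the event considered, the third point of Lemma~\ref{lem.shape} gives $\langle f,u_V\rangle\ge c_1\lambda\ell^d|X|/4$. We conclude with \eqref{laplace}.
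\end{proof}

\subsection{Dimension six and higher}

We extract from $\{u_V\ge n/2\}$ a well-spread set of small entropy. This is a version of the tree-like coarse graining used for strongly correlated percolation models, see \cite{Rath,GRS}. Distances and diameters refer here to $\|\cdot\|_\infty$.

Let $L_0=0$ and $L_k=2L_{k-1}+\lceil2^{3k/4}\ell\rceil$, so that $L_k\le7\cdot2^k\ell$. A \emph{$0$-skeleton} is a single site. A \emph{$k$-skeleton} is a set of diameter at most $L_k$, which is the union of two $(k-1)$-skeletons at distance at least $2^{3k/4}\ell$. It has $2^k$ sites.

\begin{lemma}\label{lem.skel}
Assume $d\ge6$.
\begin{enumerate}
\item A connected set which contains the origin and has diameter at least $L_k$ contains a $k$-skeleton lying in $\Lambda_{L_k}$.
\item There are at most $(2\ell)^{C2^k}$ $k$-skeletons in $\Lambda_{L_k}$.
\item For every $k$-skeleton $X$, one has $\nu_V(u_V\ge n/2\text{ on }X)\le C\exp(-c\,\ell^d2^k)$.
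\end{enumerate}
\end{lemma}

\begin{proof}
Adding an adjacent site to a set raises its diameter by at most one. So, in a connected set of diameter at least $L$, every site belongs to a connected subset of diameter exactly $L$. It thus suffices to find a $k$-skeleton in any connected set of diameter $L_k$. Take two of its sites at distance $L_k$, and around each a connected subset of diameter $L_{k-1}$. These subsets are at distance at least $L_k-2L_{k-1}$, and the first point follows by induction.

The number $N_k$ of $k$-skeletons up to translation satisfies $N_k\le(2L_k+1)^dN_{k-1}^2$. Hence $\log N_k\le d\,2^k\sum_{i\le k}2^{-i}\log(2L_i+1)\le C2^k\log(2\ell)$, which gives the second point.

For the third point, fix $x\in\Z^d$ and write $\omega_y=1+\|x-y\|_\infty/\ell$. Let $y_0$ be a site of $X$ closest to $x$, so that $\|x-y\|_\infty\ge\|y_0-y\|_\infty/2$ for $y\in X$. The set $X\setminus y_0$ splits into $k$ groups, the $i$-th of which has $2^{i-1}$ sites at distance at least $2^{3i/4}\ell$ from $y_0$. Therefore
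$$\sum_{y\in X}\omega_y^{-3/2}\le1+C\sum_{i\ge1}2^{i-9i/8}\le C.$$
In particular $\psi_X\le C$. With $q=19/10$, H\"older's inequality gives
$$\psi_X(x)^q\le\Big(\sum_{y\in X}\omega_y^{-3/2}\Big)^{q-1}\sum_{y\in X}\omega_y^{-3/2-q(d-7/2)}.$$
When $d\ge6$, one has $3/2+q(d-7/2)>d$, and so $\sum_x\psi_X(x)^q\le C\ell^d|X|$. As $\Phi(t)\le Ct^q$, the bound of Lemma~\ref{lem.set} is at most $C\lambda+(C\lambda^q-c\lambda)\ell^d2^k$. Take for $\lambda$ a small constant.
\end{proof}

Suppose now that $u_V(x)\ge n$. By Lemma~\ref{lem.shape}, $u_V(0)\ge n$. Moreover, the set $\{u_V\ge n/2\}$ is connected, contains the origin, and has diameter at least $L:=\max(\lfloor n/2\rfloor,\|x\|_\infty)$. For $n$ large there is $k\ge0$ with $L/14<2^k\ell\le L/7$. By Lemma~\ref{lem.skel}, for all $n\ge n_0$,
$$\nu_V(u_V(x)\ge n)\le C\exp\Big(2^k\big(C\log(2\ell)-c\,\ell^d\big)\Big)\le\exp\big(-c\,\ell^{d-1}L\big).$$
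This is the upper bound of Theorem~\ref{theo.site}, and for $x=0$ that of \eqref{main}. The upper bound of \eqref{ball2} follows, since $u(B_r)\le|B_r|\,u(0)$ by Lemma~\ref{lem.shape}. \hfill$\square$

\subsection{Dimension five}

Let $N=\lfloor n/(2\lceil\ell\rceil)\rfloor$. If $u_V(0)\ge n$, then by Lemma~\ref{lem.shape}, $u_V\ge n/2$ on a set $X=\{y_1,\dots,y_N\}$ with $\|y_i\|_\infty=i\lceil\ell\rceil$. There are at most $(n+1)^{5N}$ such sets. Each of them satisfies $\|y_i-y_j\|_\infty\ge|i-j|\ell$, so that $\psi_X\le C$ and
$$\sum_x\psi_X(x)^2\le C\ell^5\sum_{i,j\le N}\frac1{1+|i-j|}\le Cn^3\log n,\qquad\sum_x\psi_X(x)^{9/5}\le CN^{9/5}\ell^5\le Cn^4.$$
Distinguishing whether $t\ge n^{-40}$ or not, we see that $\Phi(t)\le C(t^2\log^2n+n^{-4}t^{9/5})$. For $\lambda\le1$ and $n$ large, Lemma~\ref{lem.set} and a union bound thus give
$$\log\nu_V(u_V(0)\ge n)\le C\sqrt n\log n-c\lambda n^3+C\lambda^2n^3\log^3n.$$
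Take for $\lambda$ a small constant times $1/\log^3n$. \hfill$\square$

\subsection{Dimension four}\label{sec-d4}

Here $\beta$ grows with the volume, and we first reduce to a box of controlled size. Let $r\ge2$ be an integer and $R=r^{20}$. We use two known estimates in $\Z^4$:
\begin{itemize}
\item the avalanche leaves $\Lambda_r$ with probability at most $Cr^{-1/4}$ \cite[Theorem 1.2]{BHJ};
\item in the wired spanning forest, the set of descendants of a site has diameter more than $s$ with probability at most $Cs^{-1/4}$ \cite[Theorem 4.1]{LMS}.
\end{itemize}

Take $V=\Lambda_L$ with $L>R$. Let $\ft$ be the union of the branches of $T$ from the sites of $V\setminus\Lambda_R$ to the root, and let $A=V\setminus\ft\subset\Lambda_R$. By Lemma~\ref{lem.markov}, given $\ft$, the heights on $A$ have law $\nu_A$. If $A\supset\Lambda_r$, then $u_{\Lambda_r}\le u_A$. Otherwise, some site of $\Lambda_r$ has a descendant outside $\Lambda_R$. This event involves finitely many oriented edges, and $T$ converges to the oriented wired spanning forest as $L\to\infty$ \cite{BLPS}. Its limiting probability is therefore at most $Cr^4R^{-1/4}=C/r$. Altogether,
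$$\bP(u(0)\ge n)\le Cr^{-1/4}+\max_{\Lambda_r\subset A\subset\Lambda_R}\nu_A(u_A(0)\ge n).$$
We apply \eqref{laplace} in $A$, with $f=\delta_0$ and $\beta=C\log R$. Since $\sum_{x\in\Lambda_R}\Phi(G(0,x))\le C\log^3R$, the last term is at most $\exp(-cn/\log^5R+C\log^6R)$. It remains to take $r=\lceil\exp(c_2n^{1/11})\rceil$, with $c_2$ a small constant. \hfill$\square$

\section{Proof of Theorems~\ref{theo.main}--\ref{theo.ball}: lower bounds}\label{sec-LB}

Raising heights to $2d-1$ preserves recurrence. Hence for any finite set $U$,
\begin{equation}\label{fill}
\bP(\eta=2d-1\text{ on }U)\ge(2d)^{-|U|}.
\end{equation}
We look for a small set $U$ such that this event forces many topplings.

For $k\in\Z$, let $\phi(k)=|k|(|k|+1)/2$. Its second difference is $1+\mathbf 1\{k=0\}$. Define
$$\sigma(z):=\min_{1\le i\le d}\Big(|z_i|+\sum_{j\ne i}\phi(z_j)\Big).$$
Since $\phi(k)-|k|$ is nondecreasing in $|k|$, the minimum is attained at an index $i$ maximizing $|z_i|$. Let $\mathrm{out}(z)=\sum_j(1+\mathbf 1\{z_j=0\})$ be the number of neighbors of $z$ with a larger $\ell^1$ norm. For $z\ne0$ we have $z_i\ne0$, and bounding $\sigma$ at the neighbors of $z$ by the $i$-th expression gives
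\begin{equation}\label{sigma}
\Delta\sigma(z)\le\mathrm{out}(z)-1+\delta_0(z).
\end{equation}
This holds at $z=0$ as well, where both sides equal $2d$.

Fix $n\ge1$ and $x\in\Z^d$. Join $0$ to $x$ by at most $d$ segments parallel to the axes, and call \emph{corners} the origin and the endpoints of these segments. Let $U$ be the union of the following sets:
\begin{itemize}
\item for each corner $y$, the star $\{z:\sigma(z-y)<n\}$;
\item for each segment $[y,y']$ in direction $i$, the tube formed by the sites $z$ such that $z_i$ lies between $y_i$ and $y_i'$, and $\sum_{j\ne i}\phi(z_j-y_j)<n$.
\end{itemize}
Then $|U|\le Cn^{(d-1)/2}(n+\|x\|)$.

\begin{lemma}\label{lem.star}
If $\eta=2d-1$ on $U$, then $u_U\ge n-\sigma(\cdot-y)$ for every corner $y$.
\end{lemma}

\begin{proof}
The function $v=u_U$ takes nonnegative integer values. Since the final configuration is stable,
\begin{equation}\label{super}
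\Delta v\le-\delta_0\quad\text{on }U.
\end{equation}
For a corner $y$, let $F_y=v+\sigma(\cdot-y)$. We must show that $F_y\ge n$.

Suppose $\min F_y<n$, and let $z$ be a minimizer at maximal $\ell^1$ distance from $y$. Then $z\in U$. Since $F_y$ is integer-valued, $\Delta F_y(z)\ge\mathrm{out}(z-y)$, and \eqref{sigma} gives $\Delta v(z)\ge1-\delta_y(z)$. In view of \eqref{super}, we have shown:
\begin{equation}\label{dicho}
\text{if }\min F_y<n,\text{ then }y\ne0\text{ and }y\text{ is the unique minimizer of }F_y.
\end{equation}
In particular $F_0\ge n$.

Now let $[y,y']$ be one of the segments, in direction $i$. Assume that $F_y\ge n$, and suppose that $\min F_{y'}<n$. By \eqref{dicho}, $v(y')<n$, and each neighbor $z$ of $y'$ satisfies $v(z)+1>v(y')$. By \eqref{super}, $v$ is then equal to $v(y')$ at all these neighbors.

Let $\rho(z)=\sum_{j\ne i}\phi(z_j-y_j)$, and consider $H=v+\rho$ on the slab bounded by the hyperplanes $\{z_i=y_i\}$ and $\{z_i=y_i'\}$. On the first hyperplane $H\ge F_y\ge n$, and on the second one $H\ge F_{y'}\ge v(y')$. At the neighbor of $y'$ on the segment, $H=v(y')<n$. So the minimum of $H$ on the slab is less than $n$, and is attained strictly between the hyperplanes. Among the minimizers lying strictly between them, take $z$ with $\sum_{j\ne i}|z_j-y_j|$ maximal, and then as close as possible to the first hyperplane. Then $z\in U$, and
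$$\Delta H(z)\ge1+\sum_{j\ne i}\big(1+\mathbf 1\{z_j=y_j\}\big)=1+\Delta\rho(z).$$
This contradicts \eqref{super}. Hence $F_{y'}\ge n$, and we conclude by going through the segments in order.
\end{proof}

On the event in \eqref{fill}, the lemma gives $u(x)\ge u_U(x)\ge n$. This proves the lower bounds of Theorems~\ref{theo.main} and~\ref{theo.site}.

For \eqref{ball2}, take $x=0$ and $n=\lceil t/|B_r|+r^2\rceil$, which is at most $Ct/r^d$ when $t\ge r^{d+2}$. Since $\sigma(z)\le\|z\|^2$, the lemma gives $u>t/|B_r|$ on $B_r$, and so $u(B_r)>t$. By \eqref{fill}, this occurs with probability at least $\exp(-C(t/r^d)^{(d+1)/2})$. \hfill$\square$

\end{document}
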